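\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\A}{\mathcal{A}}

\title{Optimal Linear Sampling in Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear sample of a weighted graph keeps each edge independently, with probability proportional to its weight. Esfandiari and Mitzenmacher showed that if the weights on $n$ points satisfy the triangle inequality up to a factor $\lambda\le1$, then a sample of expected weight about $\beta$ can be drawn with $\tilde O((n+\beta)/\lambda)$ queries. We determine the expected query complexity in every parameter. With failure probability $\delta$, it is
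$\Theta(\min\{n^2,\ n+(\beta+\log(1/\delta))/\lambda\})$.
The bound also holds for running time, and it holds in the worst case unless $\delta$ is almost exponentially small in $n$. We then give query bounds that are tight up to constants for average distance, max cut and densest subgraph, and tight up to a factor $\log(n/k)$ for $k$-hypermatching.
\end{abstract}

\section{Introduction}

A metric on $n$ points has $\binom n2$ distances, and a line of work begun by Indyk~\cite{Ind} asks what can be computed after reading few of them. We view the input as a complete weighted graph $G=(V,E)$, in which a query returns one weight $w_e\ge0$. For a known $\lambda\in(0,1]$, we call $G$ a \emph{$\lambda$-metric graph} if $w_{ab}+w_{bc}\ge\lambda w_{ac}$ for all $a,b,c$. Metrics have $\lambda=1$, and their $p$-th powers have $\lambda=2^{1-p}$ for $p\geq1$. We write $W$ for the total weight.

Esfandiari and Mitzenmacher~\cite{EM} introduced \emph{linear sampling} as a general way to sparsify such graphs. For $\alpha>0$, the random graph $H^\alpha$ has independent edge weights $Y_e$. If $\alpha w_e>1$ then $Y_e=\alpha w_e$. Otherwise $Y_e$ is $1$ with probability $\alpha w_e$, and $0$ with the remaining probability. Given $\beta$, the task is to produce a graph $H_\beta=H^\alpha$ with $\beta\le\alpha W\le2\beta$. Their main result~\cite[Theorem 10]{EM} does so with failure probability $3/n$ and
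\begin{equation}\label{eq:EM}
O\Big(n\log^2n+n\log^2\beta+\frac{\beta+n\log n}{\lambda}\Big)
\end{equation}
expected queries. They derive approximation algorithms for four problems, prove a lower bound of $\Omega(n)$ for each, and ask whether the gaps can be closed.

We find the optimal bound for linear sampling. The upper bound rests on the fact that the distances to a \emph{pivot} $z$ bound every weight, through $\lambda w_{uv}\le w_{uz}+w_{zv}$. A random pivot is good enough on average. A worst-case guarantee needs more, because testing whether one pivot is good may itself cost about $1/\lambda$ queries. We therefore take the minimum of the bounds from several pivots. How much a new pivot improves the current bound can be estimated at a cost independent of $\lambda$, and a constant number of improvements suffices.

\subsection{Our Results}

Let $\beta\ge1$ and $0<\delta\le1/10$, and write $L=\log(1/\delta)$. Logarithms are natural. A \emph{$(\beta,\delta)$-sampler} outputs a pair $(\alpha,H)$ whose distribution is within total variation distance $\delta$ of one in which
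\begin{itemize}
\item $\beta\le\alpha W\le2\beta$, and
\item given $\alpha$, the graph $H$ is distributed as $H^\alpha$.
\end{itemize}
Our main result (Theorems~\ref{thm:main} and~\ref{thm:lbmain}) is that the optimal expected number of queries of a $(\beta,\delta)$-sampler is
\begin{equation}\label{eq:main}
\Theta\Big(\min\Big\{n^2,\ n+\frac{\beta+L}{\lambda}\Big\}\Big).
\end{equation}
At $\delta=3/n$ this replaces \eqref{eq:EM} by $O(n+(\beta+\log n)/\lambda)$. The term in $n$ loses both its logarithms and its factor $1/\lambda$. For example, when $\beta=1/\lambda=\sqrt n$ the bound falls from $O(n^{3/2}\log n)$ to $O(n)$. For every fixed $\eta>0$ we also attain \eqref{eq:main} on \emph{every} execution, as long as $\delta\ge\exp(-n^{1-\eta})$.

The table gives the consequences for approximation within $1\pm\eps$, for sufficiently small $\eps$. Every bound is capped at $n^2$, and $\lambda_0<1$ is any constant.
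\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
Problem & Queries in \cite{EM} & Queries here\\\hline
Average distance & $\tilde O((n+\eps^{-2})/\lambda)$ & $\Theta(n+L/(\lambda\eps^2))$\\
Max cut & $\tilde O(n/(\lambda\eps^2))$ & $\Theta(n/(\lambda\eps^2))$\\
Densest subgraph, $\lambda\le\lambda_0$ & $\tilde O(n/(\lambda\eps^2))$ & $\Theta(n/(\lambda\eps^2))$\\
Densest subgraph, $\lambda=1$ & $\tilde O(n/\eps^2)$ & $0$\\
$k$-hypermatching & $\tilde O(n^2/(k\lambda\eps^2))$ & $O(n^2\log(n/k)/(k\lambda\eps^2))$
\end{tabular}
\end{center}
The last bound is optimal up to a factor $O(\log(n/k))$, and we do not close that gap. The last four rows concern outputting a solution with probability at least $2/3$. The algorithms in~\cite{EM} succeed with high probability, as do ours for max cut and $k$-hypermatching. The lower bounds in~\cite{EM} concern the optimal value.

\subsection{Other Related Work}

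The closest work besides~\cite{EM} is by Chechik, Cohen and Kaplan~\cite{CCK}. In a metric, they use $O(n)$ queries to find a well-positioned point, and from it a distribution that gives each pair probability $\Omega(w_e/W)$. They estimate the average distance with $O(n+\eps^{-2}\log n)$ queries and polynomially small failure probability, improving on~\cite{Ind,BGS}. Rejection sampling from their distribution gives our upper bound in the case $\lambda=1$, $\delta=1/\mathrm{poly}(n)$, and we claim no novelty for that case or for the idea of a pivot. Their analysis applies the triangle inequality several times and is stated only for metrics. What we add is the optimal dependence on $\lambda$ and $\delta$, the use of several pivots, and the lower bounds.

Yaroslavtsev~\cite{Yar} finds a near-maximum cut of a dense graph in time $O(n/\eps^2)+2^{O(1/\eps^2)}$, and Karthik et al.~\cite{KLRSZ} adapt his result to metric max $k$-cut. Bender and Krauthgamer~\cite{BK} determine the optimal vertex sample size for the max cut value, and recover a cut of a dense graph with $O(n/\eps^2)$ further queries. He~\cite{He} studies the query complexity of the value. Our contribution for max cut is the lower bound on finding a cut. For densest subgraph, the standard analyses of edge sampling~\cite{EHW,MTVV,EM} lose a logarithm in a union bound, which we avoid by sampling adaptively.

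We borrow several tools. The elimination schemes in Lemma~\ref{lem:step} and Theorem~\ref{thm:dense} follow median elimination and successive halving for bandits~\cite{EMM,KKS}. Lemma~\ref{lem:step} is close to the biased coin problem of Grossman and Moshkovitz~\cite{GM}. Lemma~\ref{lem:est} uses the stopping rule of Dagum et al.~\cite{DKLR}. Our $k$-hypermatching lower bound is modeled on the lower bound for noisy clustering of Mazumdar and Saha~\cite{MS}.

\section{Providing a Linear Sampling}

We first build an upper bound on the weights that is easy to sample from. We then use it to draw $H^\alpha$ exactly, and finally to choose $\alpha$.

For a function $f$ on edges and $F\subseteq E$, let $f(F)=\sum_{e\in F}f_e$. For $S\subseteq V$, let $f(S)$ be the sum over the edges inside $S$. We set $w_{vv}=0$ and $N=\binom n2$. Arithmetic, logarithms, rounding, and drawing a uniform or geometric random variable take constant time. We use the following Chernoff bound. If $X$ is a sum of independent variables in $[0,1]$, $\E X\le M$ and $0<\eps\le1$, then
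\begin{equation}\label{eq:ch}
\Pr[|X-\E X|\ge\eps M]\le2\exp(-\eps^2M/3).
\end{equation}

\subsection{A Decomposition by Pivots}

Let $D_z=\sum_uw_{uz}$. Choose a vertex $z_0$ uniformly at random, query its edges, and put $D=D_{z_0}$. Then $\lambda w_e\le D\le W$ for every $e$. In particular these queries detect whether $W=0$, and we assume from now on that $W>0$.

For $z,u\in V$, let $x^z_u$ be the least number of the form $2^jD/n^2$, with $j\ge0$ an integer, that is at least $\min\{w_{uz},D\}$. It takes $O(\log n)$ possible values. Define $T^z_{uv}=x^z_u+x^z_v$.

\begin{lemma}\label{lem:pivot}
For all $z$ and $e$ we have $T^z_e\ge\lambda w_e$ and $T^z(E)\le2nW$. Moreover $\E\,T^z(E)\le5W$, both for $z=z_0$ and for a uniform $z$ drawn after $z_0$ is fixed.
\end{lemma}
\begin{proof}
Let $e=uv$. If $w_{uz}$ or $w_{vz}$ exceeds $D$, then $T^z_e\ge D\ge\lambda w_e$. Otherwise $T^z_e\ge w_{uz}+w_{vz}\ge\lambda w_e$. Since $x^z_u\le2w_{uz}+W/n^2$,
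\[
T^z(E)=(n-1)\sum_ux^z_u\le2(n-1)D_z+W.
\]
The right side does not involve $D$. The remaining claims follow from $D_z\le W$ and $\sum_zD_z=2W$.
\end{proof}

A \emph{majorant} is a function $U_e=\min_zT^z_e$, where $z$ ranges over a constant number of pivots whose edges have all been queried. Every majorant satisfies $U_e\ge\lambda w_e$ and $U_e>0$.

Group the vertices by their values $x^z_u$ at these pivots. This gives polylogarithmically many classes, and $U$ is constant on each \emph{block}, meaning the edges between two classes or inside one class. After $O(n)$ preprocessing time we therefore know $U(E)$ and can do the following without queries.
\begin{itemize}
\item Draw an edge with probabilities $U_e/U(E)$ in constant time, using an alias table~\cite{Vose} for the blocks.
\item For any $c>0$, select each edge independently with probability $\min\{1,cU_e\}$, using geometric skips within each block. This takes time $O(n)$ plus $O(1)$ per selected edge.
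\end{itemize}

The majorant $T^{z_0}$ is all we need for bounds in expectation. For worst-case bounds, the next lemma shrinks a majorant that is too large.

\begin{lemma}\label{lem:step}
Let $U$ be a preprocessed majorant, $0<\theta\le1$ and $\ell\ge1$. In time $O(\theta^{-1}\ell\log^3(2\ell))$ one can find a vertex $z$ such that, with probability at least $1-e^{-\ell}$, the function $U'=\min\{U,T^z\}$ satisfies
\[
U'(E)\le320W+8\theta\,U(E).
\]
\end{lemma}
\begin{proof}
Put $\nu_z=\theta+\sum_e\min\{U_e,T^z_e\}/U(E)$. If $e$ is drawn proportionally to $U$, two queries reveal $\min\{1,T^z_e/U_e\}$. This variable lies in $[0,1]$ and has mean $\nu_z-\theta$. We estimate $\nu_z$ by $\theta$ plus an average of independent copies.

Let $J\ge8$ be the least integer with $2^J\ge200\ell$. Start with a list of $2^J$ independent uniform vertices. In round $j=0,\dots,J-1$ the list has $m_j=2^{J-j}$ entries. Estimate $\nu_z$ for each entry from $r_j=\lceil100\cdot2^jJ^2/\theta\rceil$ fresh samples, and keep the half with the smallest estimates. Return the last entry. The time is $O(\sum_jm_jr_j)=O(2^JJ^3/\theta)$.

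Call an estimate \emph{bad} if it is outside $(1\pm1/J)\nu_z$. By \eqref{eq:ch} with $M=r_j\nu_z$, each estimate in round $j$ is bad with probability at most $2\exp(-33\cdot2^j)\le\exp(-32\cdot2^j)$, independently of the others. So more than $m_j/8$ of them are bad with probability at most
\[
2^{m_j}\exp(-32\cdot2^jm_j/8)\le\exp(-3\cdot2^J).
\]
Let $b_0=\theta+40W/U(E)$. By Lemma~\ref{lem:pivot} and Markov's inequality, a uniform $z$ has $\nu_z>b_0$ with probability at most $1/8$. By \eqref{eq:ch}, more than a quarter of the initial list has $\nu_z>b_0$ with probability at most $2\exp(-2^J/24)$. These failure probabilities sum to at most $3\exp(-2^J/24)\le e^{-\ell}$. Assume that no failure occurs.

Let $b_j=b_0\big(\frac{J+1}{J-1}\big)^j$. We claim that at the start of round $j$, at most $m_j/4$ entries have $\nu_z>b_j$. If this holds for $j$, then at least $\frac34m_j-\frac18m_j\ge\frac12m_j$ entries have estimate at most $(1+1/J)b_j$, and hence so does every survivor. A survivor whose estimate is not bad thus has $\nu_z\le b_{j+1}$. At most $m_j/8=m_{j+1}/4$ survivors have bad estimates, which proves the claim for $j+1$. Since $m_J=1$, the last entry has $\nu_z\le b_J\le8b_0$. Multiplying by $U(E)$ finishes the proof.
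\end{proof}

\begin{lemma}\label{lem:maj}
Fix $\eta\in(0,1]$. For every $L\ge1$ one can construct, in worst-case time $O_\eta(n+L^{1+\eta})$, a majorant with $\Pr[U(E)>641W]\le e^{-L}$.
\end{lemma}
\begin{proof}
Start from $T^{z_0}$ and apply Lemma~\ref{lem:step} $t=\lceil4/\eta\rceil$ times, with $\theta=n^{-\eta/4}/16$ and $\ell=L+\log t$. After each step, query the edges of the new pivot and preprocess $U'$. With probability at least $1-e^{-L}$, every step gives $U'(E)\le320W+\frac12n^{-\eta/4}U(E)$. The final total is then at most $640W+2^{-t}n^{-1}\cdot2nW\le641W$.

The time is $O_\eta(n+n^{\eta/4}L^{1+\eta/4})$. The second term is a weighted geometric mean of $n$ and $L^{(4+\eta)/(4-\eta)}\le L^{1+\eta}$.
\end{proof}

\subsection{Constructing $H^\alpha$}

When $\alpha$ is given, we can sample without error. The cost depends on the expected number of edges in the sample, $s=\sum_e\min\{1,\alpha w_e\}$, which can be much smaller than $\alpha W$.

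\begin{theorem}\label{thm:alpha}
For every $\alpha>0$ one can draw $H^\alpha$ exactly in expected time $O(n+s/\lambda)$.
\end{theorem}
\begin{proof}
Suppose that $U_e\ge\lambda\min\{w_e,1/\alpha\}$ for all $e$. Select each edge independently with probability
\[
\pi_e=\min\{1,\alpha U_e/\lambda\}\ge\min\{1,\alpha w_e\},
\]
and query the selected edges. An edge with $\alpha w_e>1$ is always selected, and receives weight $\alpha w_e$. Any other selected edge receives weight $1$ with probability $\alpha w_e/\pi_e$. All remaining weights are $0$. Given $U$, the result is exactly $H^\alpha$, and the expected number of selected edges is at most $\alpha U(E)/\lambda$.

The truncated weights $\min\{w_e,1/\alpha\}$ again form a $\lambda$-metric graph, of total weight $s/\alpha$. Take $U=T^{z_0}$ for that graph and apply Lemma~\ref{lem:pivot}.
\end{proof}

\subsection{Constructing $H_\beta$}

To choose $\alpha$ we need an estimate of $W$.

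\begin{lemma}\label{lem:est}
Let $U$ be a majorant, $0<\eps\le1/2$ and $r=\lceil5\eps^{-2}\log(4/\delta)\rceil$. In one trial, draw $e$ proportionally to $U$ and declare success with probability $\lambda w_e/U_e$. Let $Z$ be the number of trials until $r$ successes, and let $\hat W=rU(E)/(\lambda Z)$. Then, given $U$,
\[
\E Z=\frac{r\,U(E)}{\lambda W}\qquad\text{and}\qquad\Pr[|\hat W-W|>\eps W]\le\delta.
\]
\end{lemma}
\begin{proof}
A trial succeeds with probability $\pi=\lambda W/U(E)$. So $\E Z=r/\pi$ and $\hat W/W=r/(\pi Z)$. Think of the trials as continuing forever.

If $\hat W>(1+\eps)W$, the first $\lfloor r/((1+\eps)\pi)\rfloor$ trials contain at least $r$ successes, while their expected number is at most $M=r/(1+\eps)$. If $\hat W<(1-\eps)W$, the first $\lfloor r/((1-\eps)\pi)\rfloor$ trials contain at most $r-1$ successes. Their expected number $M$ is at least $r/(1-\eps)-1\ge r$, and $r-1\le(1-\eps)M$. By \eqref{eq:ch}, each of the two events has probability at most $2\exp(-\eps^2r/5)\le\delta/2$.
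\end{proof}

\begin{theorem}\label{thm:main}
There is a $(\beta,\delta)$-sampler for $\lambda$-metric graphs with expected running time $O(n+(\beta+L)/\lambda)$. For every fixed $\eta\in(0,1]$ there is also one with worst-case running time $O_\eta(n+(\beta+L)/\lambda+L^{1+\eta})$.
\end{theorem}
\begin{proof}
Given a majorant $U$, apply Lemma~\ref{lem:est} with $\eps=1/3$ and failure probability $\delta/3$, so that $r=O(L)$. Set $\alpha=4\beta/(3\hat W)$, and draw $H^\alpha$ from $U$ as in the proof of Theorem~\ref{thm:alpha}. If the estimate succeeds, then $\beta\le\alpha W\le2\beta$. Given $\alpha$, the graph is exactly $H^\alpha$. So this is a $(\beta,\delta)$-sampler.

Given $U$ and $Z$, the expected number of selected edges is at most $\alpha U(E)/\lambda=4\beta Z/(3r)$. For $U=T^{z_0}$, Lemmas~\ref{lem:pivot} and~\ref{lem:est} give $\E Z\le5r/\lambda$. The expected time is therefore $O(n+(r+\beta)/\lambda)$.

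For the worst-case bound, take $U$ from Lemma~\ref{lem:maj} with failure probability $\delta/3$. With probability at least $1-2\delta/3$ we have $U(E)\le641W$ and the estimate succeeds. Then $Z=rU(E)/(\lambda\hat W)=O(L/\lambda)$ and $\alpha U(E)/\lambda\le1282\beta/\lambda$. Let $M=1282\beta/\lambda+3\log(6/\delta)$. By \eqref{eq:ch}, more than $2M$ edges are then selected with probability at most $\delta/3$. We abort when the resulting time bound is exceeded. The output is incorrect or aborted only on these failure events, whose total probability is at most $\delta$.
\end{proof}

Reading the whole graph gives the alternative bound $O(n^2)$, here and below. If $L\le n^{1-\eta}$ then $L^{1+\eta}\le n$, so the two bounds of Theorem~\ref{thm:main} agree.

\section{Applications of Linear Sampling}

The \emph{average distance} is $W/N$. The \emph{density} of a nonempty set $S\subseteq V$ is $\rho(S)=w(S)/|S|$, and a \emph{densest subgraph} maximizes it. A \emph{max cut} is a bipartition that maximizes the weight of the crossing edges. For $k$ dividing $n$ with $2\le k\le n/2$, a \emph{$k$-hypermatching} is a partition into parts of size $k$, and we maximize the total weight inside the parts. Throughout, $0<\eps\le1/2$.

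Edges with $\alpha w_e>1$ are not random in $H^\alpha$. So for $F\subseteq E$ and $M\ge w(F)$, inequality \eqref{eq:ch} gives
\begin{equation}\label{eq:conc}
\Pr[|Y(F)/\alpha-w(F)|\ge\eps M]\le2\exp(-\eps^2\alpha M/3).
\end{equation}

\begin{theorem}
The average distance can be estimated within a factor $1\pm\eps$, with probability at least $1-\delta$, in expected time $O(n+L/(\lambda\eps^2))$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:est} with $U=T^{z_0}$, and use Lemma~\ref{lem:pivot}.
\end{proof}

For the next two problems we follow the union bound of~\cite{EM}, with a sharper count of the solutions. As there, solving the problem exactly on the sample may take exponential time.

\begin{theorem}
With probability at least $1-e^{-n}$, one can find a $(1-\eps)$-approximate max cut using $O(n/(\lambda\eps^2))$ expected queries. The same holds for $k$-hypermatching with $O(n^2\log(n/k)/(k\lambda\eps^2))$ expected queries.
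\end{theorem}
\begin{proof}
Both problems maximize $w(F)$ over a family $\mathcal F$ of edge sets. A uniformly random solution shows that $\opt\ge\kappa W$, where $\kappa=1/2$ for cuts and $\kappa=(k-1)/(n-1)$ for hypermatchings. The size of $\mathcal F$ is at most $2^n$ and $(n/k)^n$ respectively.

Run Theorem~\ref{thm:main} with $\delta=e^{-n}/10$ and $\beta=12\log(2|\mathcal F|/\delta)/(\kappa\eps^2)$. By \eqref{eq:conc} with $M=\opt$, except with probability $2\delta$ every $F\in\mathcal F$ satisfies $|Y(F)/\alpha-w(F)|\le\eps\,\opt/2$. A maximizer of $Y(F)$ then has $w(F)\ge(1-\eps)\opt$.
\end{proof}

We turn to densest subgraph. In a true metric the solution does not depend on the weights at all. The inequality behind this is familiar from dispersion problems~\cite{RRT}.

\begin{lemma}
In a $\lambda$-metric graph, $\rho(V)\ge\lambda\rho(S)$ for every nonempty $S$. In particular, if $\lambda=1$ then $V$ is a densest subgraph.
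\end{lemma}
\begin{proof}
Let $s=|S|\ge2$ and $v\notin S$. Summing $w_{av}+w_{vb}\ge\lambda w_{ab}$ over the pairs in $S$ gives $(s-1)\sum_{a\in S}w_{av}\ge\lambda w(S)$. Hence $W\ge w(S)+(n-s)\lambda w(S)/s\ge\lambda n\rho(S)$.
\end{proof}

For smaller $\lambda$, a sample of weight $O(n/\eps^2)$ estimates the densities of large sets well, but it may misjudge small sets. We show that the sample yields either a good large set or a small set that contains a good solution. In the second case we sample again inside the small set.

\begin{theorem}\label{thm:dense}
With probability at least $9/10$, one can find a $(1-\eps)$-approximate densest subgraph in polynomial time, using $O(n/(\lambda\eps^2))$ expected queries.
\end{theorem}
\begin{proof}
Let $V_0=V$. At level $i$, let $n_i=|V_i|$, and let $\rho_i$ be the largest density of a subset of $V_i$ (zero if $V_i$ is empty). If $w(V_i)=0$, which the edges at one vertex reveal, we stop. Otherwise we run a $(\beta_i,\delta_i)$-sampler on the graph induced by $V_i$, where
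\[
\eps_i=2^{-i}\eps/12,\qquad\delta_i=2^{-i}/40,\qquad\beta_i=3n_i\eps_i^{-2}\log(8/\delta_i).
\]

For $t\ge0$ and $S\subseteq V_i$, let $f_t(S)=Y(S)/\alpha-t|S|$. Call $S$ \emph{large} if $|S|\ge n_i/8$. The set $V_i$ maximizes $f_0$, and for big $t$ only the empty set maximizes $f_t$. Let $t$ be the greatest value at which some large set maximizes $f_t$, and let $S_i$ be such a set. There are finitely many sets, so some set maximizes $f_{t'}$ for values $t'>t$ arbitrarily close to $t$. That set also maximizes $f_t$ and is not large, and we call it $V_{i+1}$. Parametric maximum flow~\cite{GGT} finds $S_i$ and $V_{i+1}$ in polynomial time.

Give $S_i$ the score $\hat\rho_i=Y(S_i)/(\alpha|S_i|)$. Since $f_t(S_i)\ge f_t(\emptyset)$, we have $\hat\rho_i\ge t$. At the end we output the set $S_i$ with the highest score. As $n_i\le8^{-i}n$, the expected number of queries is $O(\sum_i(i+1)2^{-i}n/(\lambda\eps^2))=O(n/(\lambda\eps^2))$.

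For correctness, condition on $V_i$ and fix a densest subset $S^*$ of $V_i$. We have $\alpha\rho_i\ge\alpha w(V_i)/n_i\ge\beta_i/n_i$. For $R\in\{V_i,S^*\}$, apply \eqref{eq:conc} with $M=\rho_i|R|$ to all subsets of $R$. Except with probability $2(\delta_i/4)^{|R|}\le\delta_i/2$,
\begin{equation}\label{eq:R}
|Y(S)/\alpha-w(S)|\le\eps_i\rho_i|R|\qquad\text{for all }S\subseteq R.
\end{equation}
Including the errors of the samplers, the total failure probability is at most $2\sum_i\delta_i\le1/10$. Assume that \eqref{eq:R} always holds. Taking $R=V_i$ gives $|\hat\rho_i-\rho(S_i)|\le8\eps_0\rho_0$.

We claim that $\max\{\hat\rho_i,\rho_{i+1}\}\ge(1-2\eps_i)\rho_i$. This is clear if $t\ge(1-2\eps_i)\rho_i$, so suppose that $g=(1-2\eps_i)\rho_i-t$ is positive. Let $S'=S^*\cap V_{i+1}$. The function $f_t$ is supermodular and $V_{i+1}$ maximizes it, so
\[
f_t(S')\ge f_t(S^*)+f_t(V_{i+1})-f_t(S^*\cup V_{i+1})\ge f_t(S^*).
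\]
Using \eqref{eq:R} twice with $R=S^*$,
\[
w(S')-t|S'|\ge w(S^*)-t|S^*|-2\eps_i\rho_i|S^*|=g|S^*|>0.
\]
Thus $S'$ is nonempty and $\rho(S')\ge t+g=(1-2\eps_i)\rho_i$, which proves the claim.

The process ends at a level with $\rho_i=0$. By the claim, some score is at least $\rho_0\prod_i(1-2\eps_i)\ge(1-4\eps_0)\rho_0$. The output therefore has density at least $(1-12\eps_0)\rho_0=(1-\eps)\rho_0$.
\end{proof}

\section{Impossibility Results}

In this section $n$ is sufficiently large, algorithms are randomized and adaptive, and $q$ is the expected number of queries on the worst input. We write $c$ and $C$ for sufficiently small and sufficiently large constants. Each problem becomes easier when $\lambda$, $\eps$ or $\delta$ is raised. So when proving a bound $\Omega(\min\{n^2,\Phi\})$, we may raise them continuously within their ranges until $\Phi\le cn^2$.

Let $d(x\|y)$ be the relative entropy between coins of biases $x$ and $y$. We have $d(x\|y)\ge2(x-y)^2$ and $d(x\|y)\ge x\log(1/y)-\log2$. Together these give
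\begin{equation}\label{eq:d}
d(x\|y)=\Omega(\log(1/y))\qquad\text{if }x\ge1/2\text{ and }y\le2/5.
\end{equation}
The following change-of-measure lemma is standard; see for example~\cite{KCG}.

\begin{lemma}\label{lem:kl}
Suppose that under each of $P$ and $Q$ a hidden variable $\sigma$ is drawn from the same distribution, and that the weights are independent given $\sigma$. Let $\kappa_e(\sigma)$ be the relative entropy of the law of $w_e$ under $P$ with respect to its law under $Q$, given $\sigma$. For any event $\A$ determined by $\sigma$ and the run of an algorithm,
\[
d(P(\A)\|Q(\A))\le\E_P\sum_{e\text{ queried}}\kappa_e(\sigma).
\]
\end{lemma}
\begin{proof}
By the chain rule, the right side is the relative entropy between the two joint laws of $\sigma$, the algorithm's coins and the answers. Passing to the indicator of $\A$ cannot increase it.
\end{proof}

Most of our inputs are \emph{coin graphs}. Given numbers $a_e\in[1/4,1/2]$, let $X_e$ be independent coins of bias $\lambda a_e$, and let $w_e=1+X_e/\lambda$. All weights lie in $[1,2/\lambda]$, so the graph is $\lambda$-metric. The mean weights are $\bar w_e=1+a_e$. The bound $d(x\|y)\le(x-y)^2/(y(1-y))$ shows that changing $a_e$ by $\gamma$ gives
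\begin{equation}\label{eq:kappa}
\kappa_e\le8\lambda\gamma^2.
\end{equation}
For a set $F$ of at most $K$ edges and $0<\xi\le1$, inequality \eqref{eq:ch} gives
\begin{equation}\label{eq:coin}
\Pr[|X(F)-\E X(F)|\ge\xi\lambda K]\le2\exp(-\xi^2\lambda K/3).
\end{equation}
In a coin graph this is the event $|w(F)-\bar w(F)|\ge\xi K$.

\begin{theorem}\label{thm:lbavg}
Let $\eps\le1/100$ and $\delta\le1/5$. Estimating the average distance within $1\pm\eps$ with probability $1-\delta$ requires $q=\Omega(\min\{n^2,\ n+L/(\lambda\eps^2)\})$.
\end{theorem}
\begin{proof}
For the term $n$ we hide a star, as in~\cite{EM}. Compare the graph whose weights are all $1$ with the metric in which the edges at one random vertex have weight $10n$ instead. The total weights are $N$ and at least $20N$. If $q\le n/10$, the run on the first graph touches the random vertex with probability at most $1/5$. So the algorithm cannot determine $W$ even up to a factor $2$ with probability $4/5$.

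For the other term, assume $L/(\lambda\eps^2)\le cn^2$. Let $P$ and $Q$ be the coin graphs with $a_e=1/4$ and $a_e=1/4+10\eps$. By \eqref{eq:coin}, in each case $W$ is within $\eps N$ of its mean except with probability $\delta$. So the event that the estimate is below $5/4+5\eps$ has probability at least $1-2\delta$ under $P$ and at most $2\delta$ under $Q$. Lemma~\ref{lem:kl}, \eqref{eq:d} and \eqref{eq:kappa} give $800\lambda\eps^2q=\Omega(L)$.
\end{proof}

We can now show that Theorem~\ref{thm:main} is optimal.

\begin{theorem}\label{thm:lbmain}
For all $\lambda\in(0,1]$, $\beta\ge1$ and $\delta\le1/10$, every $(\beta,\delta)$-sampler has $q=\Omega(\min\{n^2,\ n+(\beta+L)/\lambda\})$.
\end{theorem}
\begin{proof}
The output $\alpha$ determines $W$ up to a factor $2$, so the hidden star gives $q=\Omega(n)$.

For the term $L/\lambda$, assume $L/\lambda\le cn^2$. Under $P$ all weights are $1$. Under $Q$ each weight is independently $h$ with probability $p$, and $1$ otherwise. We will have $3\lambda/4\le p\le\min\{3/4,3\lambda\}$. Hence $\kappa_e=-\log(1-p)=O(\lambda)$, and by \eqref{eq:ch} at least $0.9pN$ edges have weight $h$ except with probability $\delta$. The bounds on $W$ below hold on this event.
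\begin{itemize}
\item If $\lambda\le1/4$, take $p=2\lambda$, $h=2/\lambda$ and $\A=\{\alpha\ge\beta/N\}$. Then $W\ge2.8N$.
\item If $\lambda>1/4$ and $P(\alpha\ge1.3\beta/N)\ge1/2$, take $p=3/4$, $h=2$ and $\A=\{\alpha\ge1.3\beta/N\}$. Then $W\ge1.6N$.
\item Otherwise take $p=3/4$, $h=1/2$ and $\A=\{\alpha<1.3\beta/N\}$. Then $W\le0.7N$.
\end{itemize}
In each case the graph is $\lambda$-metric and $P(\A)\ge1/2$. Also $\A$ and the bound on $W$ together force $\alpha W\notin[\beta,2\beta]$, so $Q(\A)\le2\delta$. Lemma~\ref{lem:kl} and \eqref{eq:d} give $q=\Omega(L/\lambda)$.

This also covers the term $\beta/\lambda$ when $\beta\le9\cdot10^4$. For larger $\beta$, let $\eps=3/\sqrt\beta\le1/100$. By \eqref{eq:conc}, the value $Y(E)/\alpha$ is within $(1\pm\eps)W$ except with probability $2e^{-3}+\delta\le1/5$. Theorem~\ref{thm:lbavg} now gives $q=\Omega(\min\{n^2,\beta/\lambda\})$.
\end{proof}

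The same bounds settle sampling proportionally to a power of the distance.

\begin{corollary}
For $p\ge1$, the expected query complexity of $(\beta,\delta)$-sampling from the $p$-th power of a metric is $\Theta(\min\{n^2,\ n+2^p(\beta+L)\})$.
\end{corollary}
\begin{proof}
Take $\lambda=2^{1-p}$. Each graph used in Theorems~\ref{thm:lbavg} and~\ref{thm:lbmain} is either a hidden star or has all its weights within a factor $2/\lambda=2^p$ of each other. In both cases its $p$-th root is a metric.
\end{proof}

For the optimization problems we plant random labels and show that every good solution reveals them.

\begin{theorem}
Let $\eps\le1/64$. Finding a $(1-\eps)$-approximate max cut with probability $2/3$ requires $q=\Omega(\min\{n^2,\ n/(\lambda\eps^2)\})$.
\end{theorem}
\begin{proof}
Assume $\lambda\eps^2n\ge C$, and let $\gamma=16\eps$. Draw $\sigma\in\{\pm1\}^V$ uniformly, and write $\sigma(S)=\sum_{v\in S}\sigma_v$. Let $P$ be the coin graph with $a_{uv}=1/4+\gamma\mathbf 1[\sigma_u\ne\sigma_v]$. A cut $(S,\bar S)$ with sign vector $y$ has mean weight
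\[
\Big(\frac54+\frac\gamma2\Big)|S||\bar S|-\frac\gamma2\sigma(S)\sigma(\bar S)\le\Big(\frac54+\frac\gamma2\Big)\frac{n^2}4+\frac\gamma8\langle y,\sigma\rangle^2.
\]
With probability at least $0.99$ we have $\sigma(V)^2\le100n$, and then the cut $\sigma$ has mean weight at least $(5/4+\gamma)n^2/4-38n$. This exceeds the mean weight of every cut with $|\langle y,\sigma\rangle|\le n/2$ by at least $3\gamma n^2/32-38n\ge\gamma n^2/12$.

By \eqref{eq:coin} and a union bound, with probability at least $0.99$ all cuts are within $\gamma n^2/100$ of their means. The actual gap is then more than $\gamma n^2/16=\eps n^2$, while $\opt\le n^2$. So the event $\A$ that the output satisfies $|\langle y,\sigma\rangle|>n/2$ has $P(\A)\ge1/2$.

Let $Q$ have $a_e=1/4$ for all $e$. Under $Q$ the output is independent of $\sigma$, so $Q(\A)\le2e^{-n/8}$ by Hoeffding's inequality. Lemma~\ref{lem:kl}, \eqref{eq:d} and \eqref{eq:kappa} give $8\lambda\gamma^2q=\Omega(n)$.
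\end{proof}

\begin{theorem}
Fix $\lambda_0<1$, and let $\lambda\le\lambda_0$ and $\eps\le(1-\lambda_0)/240$. Finding a $(1-\eps)$-approximate densest subgraph with probability $2/3$ requires $q=\Omega_{\lambda_0}(\min\{n^2,\ n/(\lambda\eps^2)\})$.
\end{theorem}
\begin{proof}
Assume $\lambda\eps^2n\ge C$. Let $\Delta=30\eps$, $\gamma=\Delta/(1-\lambda)\le1/8$ and $\mu=1+3(1-\lambda)/8$. Split $V$ into $A$ and $B$ with $|A|=\lceil n/2\rceil$, and draw $\sigma\in\{\pm1\}^B$ uniformly. Under $P$, edges inside $A$ have weight $2\mu$ and edges inside $B$ have weight $0$. For $u\in A$ and $v\in B$, let $X_{uv}$ be an independent coin of bias $\lambda(3/8+\gamma\sigma_v)$, and let
\[
w_{uv}=1+(1-\lambda)X_{uv}/\lambda\in\{1,1/\lambda\}.
\]
A triangle meeting both sides has two edges with weights in $\{1,1/\lambda\}$, and a third of weight $0$ or $2\mu\le2/\lambda$. So the graph is $\lambda$-metric. Since $\bar w_{uv}=\mu+\Delta\sigma_v$, the mean density of a set $S$ is
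\begin{equation}\label{eq:rho}
\bar\rho(S)=|S\cap A|\Big(\mu-\frac\mu{|S|}+\Delta\frac{\sigma(S\cap B)}{|S|}\Big).
\end{equation}

First consider sets of size $s<n/30$. We have $\E X(S)\le\lambda s^2/4$. The tail bound $\Pr[X(S)\ge t]\le(e\,\E X(S)/t)^t$ with $t=\lambda ns/4\ge4s$ shows that some such set has $X(S)\ge t$ with probability at most
\[
\sum_{1\le s<n/30}(en/s)^s(es/n)^{4s}\le0.01.
\]
Otherwise all these sets have density at most $3s/2+n/4\le0.3n$. As $\rho(A)\ge n/2-1$, none is a $(1-\eps)$-approximation.

Next, by \eqref{eq:coin} with $K=n^2$ and $\xi=\gamma/10^4$, with probability at least $0.99$ every set with $|S|\ge n/30$ has $|\rho(S)-\bar\rho(S)|\le0.003\Delta n$. Let $S^+=A\cup\{v\in B:\sigma_v=1\}$. With probability at least $0.99$ we have $|S^+\cap B|\ge n/5$, and then $\bar\rho(S^+)\ge|A|(\mu+\Delta/5)-\mu$. If $|S|\ge n/30$ and $\sigma(S\cap B)\le|S|/10$, then \eqref{eq:rho} gives $\bar\rho(S)\le|A|(\mu+\Delta/10)$. Hence
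\[
\rho(S^+)-\rho(S)\ge0.044\Delta n-2>\eps n\ge\eps\rho(S^+),
\]
and $S$ is not a $(1-\eps)$-approximation either.

So the event $\A$ that the output satisfies $\sigma(S\cap B)\ge n/300$ has $P(\A)\ge1/2$. Let $Q$ give every coin bias $3\lambda/8$. Then the output is independent of $\sigma$, and $Q(\A)\le e^{-\Omega(n)}$ by Hoeffding's inequality. As before, $8\lambda\gamma^2q=\Omega(n)$.
\end{proof}

\begin{theorem}
Let $\eps\le1/400$. Finding a $(1-\eps)$-approximate $k$-hypermatching with probability $2/3$ requires $q=\Omega(\min\{n^2/\log(n/k),\ n^2/(k\lambda\eps^2)\})$.
\end{theorem}
\begin{proof}
Let $g=n/k$, and give the vertices independent uniform labels $\sigma_v\in\{1,\dots,m\}$. We define $m$ and the distribution $P$ in two cases.
\begin{enumerate}
\item If $k\ge400^2C\log g$, raise $\lambda$ and $\eps$ if necessary until $k\lambda\eps^2\ge C\log g$. Take $m=g$, $\gamma=100\eps$, and the coin graph with $a_{uv}=1/4+\gamma\mathbf 1[\sigma_u=\sigma_v]$.
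\item Otherwise $g$ is large, because $n$ is. Take $m=\lfloor g/100\rfloor$, $\gamma=1$, and $w_{uv}=1+\mathbf 1[\sigma_u=\sigma_v]$.
\end{enumerate}
It suffices to prove $q=\Omega(nm/(\lambda\gamma^2))$ in the first case and $q=\Omega(nm)$ in the second.

Every hypermatching has $K=n(k-1)/2$ edges inside its parts. Let $I$ count those whose endpoints have equal labels. The mean weight of the hypermatching is $\gamma I$ plus a fixed multiple of $K$.

We first find a hypermatching with $I\ge0.98K$. In case 1, the sizes $n_j$ of the label classes satisfy $\E\sum_j|n_j-k|\le n/\sqrt k$, so this sum is at most $n/100$ with probability at least $0.99$. Put $\min\{n_j,k\}$ vertices of label $j$ into part $j$. In case 2, cut each class into as many sets of size $k$ as possible. In both cases at most $n/100$ vertices remain. Placing them arbitrarily spoils at most $n(k-1)/100=0.02K$ edges.

By \eqref{eq:coin} and a union bound over at most $g^n$ hypermatchings, with probability at least $0.99$ all of them are within $\gamma K/100$ of their means. (In case 2 there is no deviation.) Then $\opt\le2K$, and since $\eps\le\gamma/100$, a correct output has $I\ge0.94K$. So the output satisfies $\E I\ge0.94(2/3-0.02)K\ge0.6K$.

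For a vertex $v$, stop the algorithm if it is about to exceed $t=40q/n$ queries at $v$. If it is not stopped, pick a uniformly random $u\ne v$ from the part containing $v$. Let $\A$ be the event that the algorithm is not stopped and $\sigma_u=\sigma_v$. Averaged over $v$, the probability of stopping is at most $(2q/n)/t=0.05$, so $P(\A)$ is at least $0.55$ on average. Fix a vertex $v$ with $P(\A)\ge0.55$.

Under $Q$, generate the edges at $v$ as if no other vertex had its label. Then $\sigma_v$ is independent of the run and of the other labels. Hence $Q(\A)\le1/m\le1/2$, and under $Q$ the expected number of queries $vv'$ with $\sigma_{v'}=\sigma_v$ is at most $t/m$. These are the only edges on which $P$ and $Q$ differ. In case 1, Lemma~\ref{lem:kl} with $P$ and $Q$ exchanged gives $2(0.05)^2\le8\lambda\gamma^2t/m$. In case 2, the two runs coincide unless such an edge is queried, so $0.05\le t/m$. Substituting $t=40q/n$ gives the required bounds.
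\end{proof}

\section{Conclusion}

The expected cost of linear sampling in $\lambda$-metric graphs is now known up to a constant factor for all $n$, $\beta$, $\lambda$ and $\delta\le1/10$. So are the query complexities of average distance, of max cut, and of densest subgraph for each fixed $\lambda$. Three finer questions remain. We do not know whether the term $L^{1+\eta}$ in the worst-case bound can be removed when $\delta$ is exponentially small in $n$. Our bounds for $k$-hypermatching differ by a factor $\log(n/k)$. Finally, the complexity of densest subgraph vanishes at $\lambda=1$, and we have not determined its rate of decay as $\lambda$ tends to $1$.

\end{document}
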